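\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Fixed point Floer cohomology of disjoint Dehn twists:\\ counterexamples and a corrected formula}
\author{Claude}
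\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Pedrotti identifies the Floer cohomology of a composition of Dehn twists about disjoint Lagrangian spheres, in a closed rational $w^+$-monotone manifold, with a relative singular cohomology group. We show that this statement is false, already for two twists on $S^2\times T^4$ or on a del Pezzo surface. We then give a short proof of a sharp replacement. The singular group is always an upper bound, and the error is controlled by the number of twists. The error vanishes if there is at most one twist of each sign, and for any number of twists if $c_1$ or $\omega$ vanishes on spheres. The proof needs no neck-stretching, no modified Floer cohomology and no rationality.
\end{abstract}

\section{Introduction}
Let $(M,\omega)$ be a closed connected $w^+$-monotone symplectic manifold of dimension $2n\geq4$, and let $V_1,\dots,V_m$ be pairwise disjoint framed Lagrangian spheres. Given signs $\sigma_l=\pm1$, put $\tau=\prod_l\tau_{V_l}^{\sigma_l}$. Write $C_\pm$ for the union of the spheres with $\sigma_l=\pm1$, and $m_\pm$ for their number. The main theorem of Pedrotti's paper \cite[Theorem 1.1]{Ped22} asserts that, for rational $[\omega]$,
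\begin{equation}\label{claim}
HF^k(\tau;\Lambda_\omega)\cong\bigoplus_{j\equiv k\ (\mathrm{mod}\ 2)}H^j(M\setminus C_-,C_+;\Lambda_\omega)
\end{equation}
up to a shift of grading, where $\Lambda_\omega$ is a Novikov field over $\Z_2$. \emph{This assertion is false in the stated generality, so it cannot be proved at full strength.} We give counterexamples, determine how large the error can be, and prove \eqref{claim} for every pair $(m_+,m_-)$ that admits no counterexample.

The formula is modelled on Seidel's computation for surfaces \cite{Sei96}, which Gautschi extended in \cite{Gau03}. For one twist in dimension four, Seidel expressed the Floer homology as a quotient of quantum cohomology \cite{Sei97}. In the exact setting, the relative homology of the components of the fixed set is the first page of the spectral sequences of McLean \cite{McL19} and Fern\'andez de Bobadilla--Pe{\l}ka \cite{FP22}. Jeffs, Yao and Zhao \cite{JYZ26} have recently studied all iterates of a twist on a Liouville domain. On a closed manifold, the difficulty lies in trajectories that carry the area of a sphere. The strategy of \cite{Ped22} is to discard them by combining neck-stretching with Ono's modified Floer cohomology \cite{Ono95}. Our examples show that they do contribute.

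Let $N$ be the minimal Chern number, with $N=\infty$ if $c_1|_{\pi_2(M)}=0$, and put
\[
e_\pm=\max(m_\pm-1,0),\qquad b_k=\sum_{j\equiv k\ (\mathrm{mod}\ 2)}\dim H^j(M\setminus C_-,C_+;\Z_2).
\]
We prove two theorems. The first makes no rationality assumption.

\begin{theorem}\label{main}
There is an integer $\delta$ with $0\leq\delta\leq e_++e_-$ such that
\[
\dim HF^k(\tau;\Lambda_\omega)=b_k-\delta\qquad\text{for both }k\in\Z_2.
\]
Moreover $\delta=0$, so that \eqref{claim} holds, in each of the following cases:
\begin{enumerate}
\item[(i)] $m_+\leq1$ and $m_-\leq1$, which includes a single twist or its inverse;
\item[(ii)] $N>n$, which includes $c_1|_{\pi_2(M)}=0$;
\item[(iii)] $\omega|_{\pi_2(M)}=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
The following examples satisfy all the hypotheses of \cite[Theorem 1.1]{Ped22}.
\begin{enumerate}
\item[(a)] For every odd $n\geq3$ and all $m_+,m_-$, there are a product symplectic form and a collection of spheres on $\CP^{(n-1)/2}\times T^{n+1}$ with $\delta=e_++e_-$. For two positive twists on $S^2\times T^4$, the two sides of \eqref{claim} have total dimensions $32$ and $34$.
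\item[(b)] The monotone del Pezzo surface of degree five contains two disjoint Lagrangian spheres for which, with $m_+=2$ and $m_-=0$, one has $\delta=1$.
\end{enumerate}
\end{theorem}

\begin{rem}
One can locate a step of \cite{Ped22} that fails. In the stretched metrics computed in Example 2.7 there, the closed Reeb orbits in the middle of the neck have length $O(\nu^{-1/2})$, where $\nu$ is the stretching parameter. The perturbation moves points along these orbits, so it cannot move them by a positive distance independent of $\nu$. Lemma 3.6 of that paper claims that it does, and the energy bound of its Theorem 3.3 rests on this.
\end{rem}

The known non-displaceability result that \cite{Ped22} deduces from \eqref{claim} also follows from Theorem \ref{main}.

\begin{cor}
A Lagrangian sphere $V$ with $[V]\neq0$ in $H_n(M;\Z_2)$ is not Hamiltonian displaceable.
\end{cor}

Indeed, if a Hamiltonian image $V'$ is disjoint from $V$, then $\tau_V\tau_{V'}^{-1}$ is Hamiltonian. Its Floer cohomology has dimension $b=\dim H^*(M;\Z_2)$, whereas $H^*(M\setminus V',V;\Z_2)$ has dimension $b-4$.

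\medskip
To prove Theorem \ref{main}, we leave the trajectories of high energy alone and count ranks. A single compactness argument shows that the Floer complex is a deformation of a Morse complex. This gives $\delta\geq0$ and case (iii). For the upper bound on $\delta$ we need many Floer cycles. When all twists are positive, every homology class in the total space of a Lefschetz fibration with monodromy $\tau$ provides one. That space contains $M$ with a disc attached along each $V_l$, so it sees all of $H_*(M,C_+)$ except $e_+$ dimensions in degree one. Duality and parity then handle mixed signs. The counterexamples are elementary, and Section \ref{sec:counter} refutes \eqref{claim} independently of the rest of the paper.

Most of the tools are borrowed. The local model, the maps counting sections of Lefschetz fibrations and the use of non-negative curvature are Seidel's \cite{Sei97,Sei03}. The reduction of small Floer trajectories to gradient lines goes back to Floer; we follow \cite{SZ92,HS95}. Building Floer cycles from incidence conditions is the idea of \cite{PSS96}. Ganatra and Pomerleano \cite{GP20} used such cycles to force a spectral sequence to degenerate, and Bai and Haney \cite{BH26} apply a version of their map to monodromies of Calabi--Yau degenerations. The spheres in Theorem \ref{counter}(a) come from \cite{ALP94}; see also \cite{CS05}. What we add is the counterexamples, the use of cycles that run over the thimbles, and the resulting sharp bound.

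\section{Setting up the Floer groups}
The condition of $w^+$-monotonicity says that $\omega(A)>0$ for every spherical class with $0<c_1(A)\leq n-2$. Applied to $-A$, it gives
\begin{equation}\label{wplus}
\omega(A)>0\ \text{ and }\ c_1(A)\geq2-n\quad\Longrightarrow\quad c_1(A)\geq0.
\end{equation}
We take for granted the construction of fixed point Floer homology on such manifolds, with its transversality, compactness and gluing theory \cite{DS94,HS95,Sei97,Lee05}. We use two facts about it.
\begin{enumerate}
\item[(F1)] $HF(\phi)$ is independent of auxiliary choices and invariant under Hamiltonian isotopy. In particular, its dimension is at most the number of fixed points of any nondegenerate map Hamiltonian isotopic to $\phi$.
\item[(F2)] $\dim HF(\id)=\dim H_*(M;\Z_2)$; see \cite{PSS96} and \cite[Chapter 12]{MS12}.
\end{enumerate}
Singular homology has $\Z_2$ coefficients from now on. We work with Floer homology over the universal Novikov field $\Lambda$ of series $\sum_ic_iT^{\lambda_i}$, where $c_i\in\Z_2$ and $\lambda_i\to+\infty$. Dualising and extending scalars preserve dimensions, so $\dim_\Lambda HF_k(\tau)=\dim_{\Lambda_\omega}HF^k(\tau;\Lambda_\omega)$.

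\subsection{The twists and a Morse function}
After rescaling $\omega$, the framings extend to disjoint Weinstein neighbourhoods $\{\mu_l<3\}$, where $\mu_l$ is the length function $\mu$ on $T^*S^n$. With the convention $\iota_{X_H}\omega=-dH$, the function $\mu$ generates the normalised geodesic flow, of period $2\pi$. Put
\[
\rho(r,\mu)=\pi\mu-\pi\sqrt{\mu^2+r^2/4},
\]
and choose a smooth function $R\leq0$ with $R(\mu)=\rho(1,\mu)$ on $[0,1]$, $0<R'\leq\pi$ on $[0,2)$, and $R=0$ on $[2,\infty)$. The time-one map of $R(\mu)$ extends over the zero section, by the antipodal map, to a Dehn twist \cite[Lemma 1.8]{Sei03}. Set
\[
U_l=\{\mu_l<2\},\qquad U_\pm=\bigcup_{\sigma_l=\pm1}U_l,\qquad M'=M\setminus(U_+\cup U_-),\qquad H_\pm=\pm\sum_{\sigma_l=\pm1}R(\mu_l),
\]
and $H=H_++H_-$. Then $\Fix\tau=M'$. This set is connected, so all fixed points lie in one component of the twisted loop space. The mapping torus $M_\tau\to S^1=\R/\Z$ carries a closed two-form $\Omega$ extending $\omega$. Away from the spheres, the flow of $H$ identifies it with $S^1\times(M\setminus(C_+\cup C_-))$, and there $\Omega=\omega-d(H\,dt)$.

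Fix a compatible almost complex structure $J_M$, and a Morse--Smale function $h$ on $M$ that equals $\sigma_l\mu_l+\mathrm{const}$ near each $\partial U_l$. Then
\begin{equation}\label{oneway}
-\nabla h\text{ points into }U_+\text{ along }\partial U_+\text{, and out of }U_-\text{ along }\partial U_-.
\end{equation}
So the critical points in $M'$ generate a Morse complex $CM(\tau)$ with homology $H_*(M',\partial U_+)=H_*(M\setminus C_-,C_+)$. We write $|x|$ for the Morse index.

Factor $\tau=\tau_+\tau_-$, where $\tau_\pm$ collects the factors with $\sigma_l=\pm1$. Everything we do for $\tau$ applies to $\tau_+$, $\tau_-$ and $\id$, by discarding some spheres and keeping $h$. It also applies to their inverses, with $-h$ in place of $h$.

\subsection{A Lefschetz fibration}
We use Seidel's local model \cite[Section 1.2]{Sei03}. On $\C^{n+1}$ put $q(w)=\sum_jw_j^2$ and $\mu=\frac12\sqrt{|w|^4-|q|^2}$. The set $\{\mu=0\}$ meets $q^{-1}(c)$ in the vanishing cycle $\sqrt c\,S^n$. Its complement is diffeomorphic to $\C\times(T^*S^n\setminus S^n)$, with $q$ as first coordinate and $\mu$ as length function, in such a way that the standard symplectic form becomes
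\[
\omega-d\alpha,\qquad\alpha=\tfrac1{2\pi}\,\rho(|q|,\mu)\,d\arg q.
\]
Explicitly, write $e^{-i\arg q/2}w=w'+iw''$ with $w',w''$ real, and move the covector $-|w'|w''$ at $w'/|w'|$ by the geodesic flow for time $\frac12\arg q$. Over $q=1$ this extends to a symplectomorphism $q^{-1}(1)\cong T^*S^n$.

Let $S=\R\times S^1$, with coordinates $(s,t)$. Choose a nondecreasing function $\beta(s)$ equal to $0$ for $s\leq-1$ and to $1$ for $s\geq1$, with $\beta'>0$ in between. The map
\[
\kappa:S\to\C,\qquad\kappa(s,t)=1-\beta(s)+\beta(s)e^{2\pi it},
\]
has Jacobian $2\pi\beta\beta'(1-\cos2\pi t)\geq0$ and a single zero, which is regular. After composing with a diffeomorphism supported near that zero, we may assume that $\kappa$ is holomorphic there.

Take a cutoff $\chi(\mu)\in[0,1]$ equal to $1$ near $0$ and to $0$ for $\mu\geq1$. Start with $\R\times M_{\tau_-}$. For each $l$ with $\sigma_l=1$, remove $S\times V_l$ and replace the two-form on $S\times(U_l\setminus V_l)$ by
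\begin{equation}\label{form}
\Omega=\omega-d\bigl(\chi(\mu_l)\,\kappa^*\alpha+(1-\chi(\mu_l))\,\beta(s)R(\mu_l)\,dt\bigr).
\end{equation}
Near $\mu_l=0$ this is the pullback of the local model by $\kappa$, so we can fill in the vanishing cycles. The result is a Lefschetz fibration $p:E\to S$ with one critical point for each positive twist. Since $\kappa^*\alpha$ vanishes for $s\leq-1$ and equals $\rho(1,\mu)\,dt$ for $s\geq1$, the fibration agrees with $\R\times M_{\tau_-}$ for $s\leq-1$ and with $\R\times M_\tau$ for $s\geq1$.

The \emph{curvature}, that is, the value of $\Omega$ on the horizontal lifts of $\partial_s$ and $\partial_t$, is non-negative. Indeed, functions of $\mu_l$ Poisson commute, so the curvature of \eqref{form} is minus the differential along $S$ of the one-form in brackets. The first term contributes non-negatively because $\partial_r\rho\leq0$ and $\kappa$ has non-negative Jacobian. The second does so because $\beta'R\leq0$.

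\subsection{Perturbations and counts of sections}
Let $M''\supset M'$ be the complement of the sets $\{\mu_l\leq3/2\}$. On $M_\tau$ choose a fibrewise compatible almost complex structure and a function $K$, equal to $J_M$ and $h$ on $S^1\times M''$. Do the same for $\tau_-$. Extend these data over $E$, keeping the chosen ones for $|s|\geq2$. We require that they equal $J_M$ and $h$ on $S\times M''$, and that they be the standard complex structure and $0$ near the critical points. For small $\eps\geq0$ put
\[
\Omega_\eps=\Omega-\eps\,d(K\,dt).
\]
Let $J_\eps$ be the almost complex structure that extends the fibrewise one, preserves the $\Omega_\eps$-horizontal spaces and makes $p$ holomorphic. We treat the cylinder $\R\times M_\tau$ and the Lefschetz fibration $E$ in parallel.

Let $P$ be the product region $S\times M''$, together with $\{s\leq-2\}\times U_+$ in the case of $E$. In $P$ a section is $J_\eps$-holomorphic exactly when
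\begin{equation}\label{floer}
\partial_su+J_M\partial_tu+\nabla(H_s+\eps h)(u)=0,
\end{equation}
where $H_s=H$ for the cylinder and $H_s=\beta(s)H_++H_-$ for $E$. For any $J_\eps$-holomorphic section, $u^*\Omega_\eps$ is the sum of the curvature of $\Omega_\eps$ along $u$ and a non-negative term that vanishes exactly where $u$ is horizontal. The curvature is zero for $|s|\geq2$, and at least $-C\eps$ elsewhere. Here and below $C$ denotes a constant independent of $\eps$.

Let $\nabla$ also denote a Hermitian connection on $(TM,J_M)$. Every loop $\gamma$ in $M$ with $\sup|\dot\gamma|$ small enough satisfies
\begin{equation}\label{wirt}
\|\dot\gamma\|_{L^2}\leq C\,\|\nabla_t\dot\gamma\|_{L^2}.
\end{equation}
Indeed, $\dot\gamma$ has mean zero in a chart, so Wirtinger's inequality applies, and the Christoffel term can be absorbed into the left side.

\begin{lemma}\label{generators}
For small $\eps>0$, the horizontal sections of $(M_\tau,\Omega_\eps)$ are the constant sections at the critical points of $h$ in $M'$. They are nondegenerate.
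\end{lemma}
\begin{proof}
As $\eps\to0$, horizontal sections approach constant sections in $\Fix\tau=M'$. So they are one-periodic orbits $\gamma$ of $H+\eps h$, along which the first two derivatives of this function tend to zero. Then $|\nabla_t\dot\gamma|\leq o(1)|\dot\gamma|$, and \eqref{wirt} makes $\gamma$ constant. Near $\partial U_l$ we have $d(H+\eps h)=\sigma_l(R'+\eps)\,d\mu_l\neq0$, so $\gamma$ is a critical point of $h$ in $M'$. Nondegeneracy follows because $h$ is Morse and $\eps$ is small.
\end{proof}

For a section $u$ with limits $x$ at $s=-\infty$ and $y$ at $s=+\infty$, define its \emph{area} by $a(u)=\int u^*\Omega$. By Stokes' theorem,
\begin{equation}\label{energy}
\int u^*\Omega_\eps=a(u)+\eps\bigl(h(x)-h(y)\bigr).
\end{equation}
To count sections, we replace $J_\eps$ by a generic nearby $J$ for which $p$ is still holomorphic. We leave it unchanged near the critical points, and over the ends of $E$ we use the translation-invariant structures chosen for the two cylinders.

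\begin{defi}
The Floer complex $CF(\tau)$ is generated over $\Lambda$ by the critical points of $h$ in $M'$, graded by $|x|$ modulo $2$. Its differential is $\partial x=\sum T^{a(u)}y$, summed over the $J$-holomorphic sections of $\R\times M_\tau$ from $x$ to $y$ of index one, modulo translation. Counting the rigid sections of $E$ with the same weights defines
\[
F:CF(\tau_-)\to CF(\tau).
\]
Given a generic smooth map $f:Z\to p^{-1}\{|s|<2\}\subset E$ from a closed manifold of dimension at most $2n$, we define $F_Z:CF(\tau_-)\to CF(\tau)$ by counting rigid pairs $(u,\zeta)$, where $\zeta\in Z$ and $f(\zeta)$ lies on the section $u$.
\end{defi}

By \eqref{energy}, weighting by area instead of energy only rescales the generators.

\begin{lemma}
The maps $F$ and $F_Z$ are well-defined chain maps.
\end{lemma}
\begin{proof}
The usual compactness and gluing argument applies once sphere bubbles are excluded from moduli spaces of virtual dimension $d\leq1$. Bubbles lie in fibres. The simple spheres of class $A$ in regular fibres form a manifold of dimension $2n-4+2c_1(A)$.

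A sphere in the singular fibre lifts to the blow-up of that fibre at its nodes. If the lift has intersection number $i\geq0$ with the exceptional quadrics, its Chern number is $c_1(A)-(n-2)i$ by adjunction. No nonconstant sphere stays in the small balls around the nodes where $J$ is unperturbed. Hence simple lifts are regular, and they form a manifold of dimension
\[
2n-6+2c_1(A)-(2n-4)i.
\]
The class $A$ comes from $\pi_2(M)$, because a neighbourhood of the singular fibre is homotopy equivalent to $M$ with $(n+1)$-cells attached.

In both cases $c_1(A)\geq2-n$, so $c_1(A)\geq0$ by \eqref{wplus}. Thus discarding bubbles, or replacing them by the underlying simple spheres, does not raise the virtual dimension. In a limit with bubbles, keep the sections and one simple sphere that meets them. If the incidence condition has moved onto a bubble, keep instead a shortest chain of simple spheres from the section to $f(\zeta)$. The usual count shows that such configurations have dimension at most $d-2<0$. This remains true when two spheres of the chain meet at a node: the incidence condition that is then lost has codimension $2n-4$, and each passage through a node lowers the dimension by $2n-4$.
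\end{proof}

\section{Pseudoholomorphic sections of low energy}
The following statement applies both to $\R\times M_\tau$ and to $E$. Sections are understood to converge to generators at both ends.

\begin{prop}\label{low}
For small $\eps>0$, the $J_\eps$-holomorphic sections with $a(u)\leq0$ are exactly the $t$-independent sections given by negative gradient lines of $\eps h$ contained in $M'$. These have $a(u)=0$. They are regular, and their linearised operator has the same kernel as in Morse theory.
\end{prop}
\begin{proof}
Such gradient lines solve \eqref{floer} and have area zero. Conversely, let $\eps_i\to0$ and let $u_i$ be $J_{\eps_i}$-holomorphic with $a(u_i)\leq0$. It suffices to show that $u_i$ is such a gradient line for large $i$.

\emph{Step 1: $u_i$ is nearly constant on every loop.} By \eqref{energy}, $\int u_i^*\Omega_{\eps_i}\leq C\eps_i$. By the curvature bound, the negative part of the integrand also has integral at most $C\eps_i$. Hence $\int|u_i^*\Omega_{\eps_i}|\to0$. A bubble would carry positive area, so the derivatives of the $u_i$ are uniformly bounded. Every sequence of translates $u_i(s+s_i,t)$ therefore has a subsequence converging in $C^\infty_{\mathrm{loc}}$. The limit is a $J_0$-holomorphic section $u$ of the fibration, or of the cylinder over one of its ends, with $u^*\Omega=0$. Since the curvature is non-negative, $u$ is horizontal.

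A horizontal section of $\R\times M_\phi$ is constant at a fixed point of $\phi$. A horizontal section of $E$ is thus constant at some $x\in M'$ over the positive end, and hence everywhere, because $S\times\{x\}$ is horizontal. It follows that, for large $i$, the section $u_i$ lies in $P$ and solves \eqref{floer}. Moreover, viewing $u_i$ as a map to $M$, both $|du_i|$ and the first two derivatives of $H_s+\eps_ih$ along $u_i$ are uniformly bounded by numbers $\eta_i\to0$.

\emph{Step 2: $u_i$ is independent of $t$.} Put $\xi=\partial_tu_i$, which decays exponentially at both ends. Differentiating \eqref{floer} in $t$ gives
\[
|\nabla_s\xi+J_M\nabla_t\xi|\leq C\eta_i|\xi|,
\]
where the torsion of $\nabla$ is included on the right. Integrate the square over $S$. After integration by parts, the cross term involves only the curvature of $\nabla$ evaluated on $(\partial_su_i,\partial_tu_i)$, so it is at most $C\eta_i^2\|\xi\|_{L^2}^2$ in absolute value. Hence $\|\nabla_t\xi\|_{L^2}\leq C\eta_i\|\xi\|_{L^2}$. Applying \eqref{wirt} on each loop gives $\|\xi\|_{L^2}\leq C\eta_i\|\xi\|_{L^2}$, so $\xi=0$ for large $i$.

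\emph{Step 3: $u_i$ stays in $M'$.} Now $\partial_su_i=-\nabla(H_s+\eps_ih)$, and $dH_s$ vanishes along $\partial M'$. By \eqref{oneway}, $u_i$ can neither leave $U_+$ nor enter $U_-$. It ends outside $U_+$ and starts outside $U_-$, so it lies in $M'$, where $H_s=0$.

Finally, along a gradient line the linearised operator is $\nabla_s+J_M\partial_t+B(s)$ with $|B|\leq C\eps$. It preserves the splitting of vector fields into those independent of $t$ and those of mean zero in $t$. On the first summand it is the Morse operator, which is onto. On the second, $\nabla_s+J_M\partial_t$ has an inverse of $L^2$-norm at most $1/2\pi$, so the operator is invertible for small $\eps$.
\end{proof}

\section{The energy filtration and liftable classes}
Let $\Lambda_0\subset\Lambda$ be the valuation ring of series with non-negative exponents. A bar will denote reduction to its residue field $\Z_2$, that is, taking the coefficient of $T^0$. We make our choices in the following order: first $\eps$, then finitely many generic maps $f:Z\to E$, and then a generic $J$ close to $J_\eps$.

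When $C_-=\emptyset$, let $c:E\to M/\overline U_+$ be the map that projects $S\times M'$ to $M'$ and collapses everything else to the base point. It induces $c_*:H_*(E)\to H_*(M,C_+)$.

\begin{prop}\label{reduction}
For $J$ close enough to $J_\eps$, the maps $\partial$, $F$ and $F_Z$ have coefficients in $\Lambda_0$, and:
\begin{enumerate}
\item[(a)] $\bar\partial$ is the differential of $CM(\tau)$;
\item[(b)] $\bar F$ induces the natural map $H_*(M\setminus C_-)\to H_*(M\setminus C_-,C_+)$;
\item[(c)] if $C_-=\emptyset$, then $\bar F_Z$ sends the fundamental class $[M]$ to $c_*f_*[Z]$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f_M$ be the $M$-component of $f$ on $f^{-1}(S\times M')$. We take it transverse to $\partial M'$ and to all intersections $W^u(x)\cap W^s(y)$ of unstable and stable manifolds.

Suppose $J_i\to J_\eps$, and let $u_i$ be rigid solutions of one of the three problems with $a(u_i)\leq0$. A subsequence converges to a broken $J_\eps$-holomorphic section with bubbles. Bubbles have positive area, and by Proposition \ref{low} sections have non-negative area. So there are no bubbles, and the limit is a broken gradient line. By the Morse--Smale condition and the transversality of $f_M$, it is unbroken and regular. The implicit function theorem now shows that, for $J$ close to $J_\eps$, the rigid solutions with $a\leq0$ have $a=0$ and correspond bijectively to the rigid gradient lines in $M'$, with the incidence condition in the case of $F_Z$.

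This proves (a). The gradient lines counted by $\bar F$ are the constant ones. So $\bar F$ is the projection $CM(\tau_-)\to CM(\tau)$ that kills the critical points in $U_+$, which proves (b).

Exactly one parametrised gradient line passes through a given point at a given time. So the coefficient of $y$ in $\bar F_Z(x)$ counts the isolated points of $f_M^{-1}(W^u(x)\cap W^s(y))$. The class $[M]$ is the sum of the local maxima $x$, whose unstable manifolds cover $M$ up to strata of positive codimension. Therefore
\[
\bar F_Z[M]=\sum_{|y|=\dim Z}\#f_M^{-1}\bigl(W^s(y)\bigr)\,y.
\]
Under the isomorphism between Morse and singular homology (see \cite{Sch99}), this is the class of the relative cycle $f_M$ in $H_*(M',\partial U_+)$, which is $c_*f_*[Z]$.
\end{proof}

Let $D$ be a complex of finitely generated free $\Lambda_0$-modules, graded by $\Z_2$ or by $\Z$, with differentials $\partial_k:D_k\to D_{k-1}$.

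\begin{defi}
A class in $H_*(\bar D)$ is \emph{liftable} if it is represented by the reduction of a cycle of $D$. Let $\delta_k(D)$ be the codimension of the liftable classes in $H_k(\bar D)$.
\end{defi}

Homogeneous components of liftable classes are liftable. The reduction of any chain map over $\Lambda_0$, homogeneous or not, sends liftable classes to liftable classes.

\begin{lemma}\label{algebra}
We have $\delta_k(D)=\rk_\Lambda\partial_k-\rk_{\Z_2}\bar\partial_k$. Consequently
\[
\dim H_k(D\otimes\Lambda)=\dim H_k(\bar D)-\delta_k(D)-\delta_{k+1}(D).
\]
\end{lemma}
\begin{proof}
Pivoting on entries of least valuation puts $\partial_k$ in diagonal form, so $\ker\partial_k$ is a direct summand of $D_k$. Its reduction therefore has codimension $\rk\partial_k-\rk\bar\partial_k$ in $\ker\bar\partial_k$, and it contains the image of $\bar\partial_{k+1}$. This gives the first formula, and the second follows by counting dimensions.
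\end{proof}

We write $\delta_k(\tau)$ for this number when $D$ is the Floer complex over $\Lambda_0$. The reflection $(s,t)\mapsto(-s,-t)$ identifies $\R\times M_\tau$ with $\R\times M_{\tau^{-1}}$. It replaces $h$ by $-h$, exchanges the two ends and preserves areas. We always use the reflected data for inverse maps. Then $CF(\tau^{-1})$ is the transpose of $CF(\tau)$, with $|x|$ replaced by $2n-|x|$, and Lemma \ref{algebra} gives
\begin{equation}\label{dual}
\delta_k(\tau^{-1})=\delta_{2n+1-k}(\tau).
\end{equation}

\section{Proof of Theorem \ref{main}}
By Proposition \ref{reduction}(a) and Lemma \ref{algebra}, for the $\Z_2$-grading we have
\[
\dim HF_k(\tau)=b_k-\delta,\qquad\delta:=\delta_0(\tau)+\delta_1(\tau)\geq0.
\]
For the identity, (F2) gives $\delta=0$. In particular $[M]$ is liftable in $CF(\id)$.

\medskip
\noindent\emph{Positive twists.} Suppose $C_+\neq\emptyset$, and use the fibration $E$ from $\id$ to $\tau_+$. By Thom's theorem \cite{Tho54}, every mod $2$ homology class of $E$ is represented by a map from a closed manifold $Z$. We fix such maps for a basis in degrees at most $2n$. Since $F_Z$ is a chain map, Proposition \ref{reduction}(c) shows that the whole image of $c_*$ is liftable.

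Identify $M$ with a fibre over $s=-1$, and join its base point to the critical value by an arc. The vanishing cycles over this arc form a union $\Delta$ of $m_+$ disjoint discs, the thimbles, with $\partial\Delta=C_+$. Let $Y=M\cup\Delta\subset E$. The map $c$ collapses $\Delta$, so on $H_*(Y)$ it induces the first arrow in the exact sequence
\[
H_j(Y)\longrightarrow H_j(Y,\Delta)=H_j(M,C_+)\longrightarrow H_{j-1}(\Delta)\longrightarrow H_{j-1}(Y).
\]
The last arrow is injective for $j\neq1$, and has kernel of dimension $m_+-1$ for $j=1$. We conclude:
\begin{equation}\label{positive}
\text{in $H_j(M,C_+)$, the liftable classes have codimension $0$ if $j\neq1$, and at most $e_+$ if $j=1$.}
\end{equation}
This also holds when $C_+=\emptyset$. Applying it to $\tau_-^{-1}$, which is a product of positive twists, and using \eqref{dual}, we obtain for the $\Z_2$-grading
\begin{equation}\label{negative}
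\delta_1(\tau_-)=0,\qquad\delta_0(\tau_-)\leq e_-.
\end{equation}

\medskip
\noindent\emph{Mixed signs.} Put $X=M\setminus C_-$, which is connected. The cokernel of $H_j(X)\to H_j(X,C_+)$ is the kernel of $H_{j-1}(C_+)\to H_{j-1}(X)$. It has dimension $e_+$ for $j=1$, and vanishes unless $j\in\{1,n+1\}$. Let $\gamma_k$ be its total dimension in the degrees that represent $k$. Since $\bar F$ preserves liftable classes, Proposition \ref{reduction}(b) gives
\begin{equation}\label{mixed}
\delta_k(\tau)\leq\delta_k(\tau_-)+\gamma_k.
\end{equation}
We use this for $k\equiv n\pmod2$, so that degree $n+1$ does not occur.
\begin{itemize}
\item If $n$ is odd, \eqref{negative} and \eqref{mixed} give $\delta_1(\tau)\leq e_+$. The same bound for $\tau^{-1}$, with \eqref{dual}, gives $\delta_0(\tau)\leq e_-$.
\item If $n$ is even, they give $\delta_0(\tau)\leq e_-$. The same bound for $\tau^{-1}$ gives $\delta_1(\tau)\leq e_+$.
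\end{itemize}
Thus $\delta\leq e_++e_-$, and case (i) follows.

\medskip
\noindent\emph{Cases (ii) and (iii).} Let $u$ be a section of $\R\times M_\tau$ from $x$ to $y$. The spheres have codimension $n\geq2$, so the path $u(\cdot,0)$ can be homotoped into $M'$. After this homotopy, $u$ agrees with a $t$-independent section in $M'$ on the one-skeleton of the compactified cylinder. The two differ on the two-cell by some $A\in\pi_2(M)$, and hence
\[
a(u)=\omega(A),\qquad\ind u=|x|-|y|+2c_1(A).
\]
In case (iii) all areas vanish. So $\partial=\bar\partial$ and $\delta=0$.

In case (ii), $\ind u=1$ forces $|c_1(A)|\leq n$, and so $c_1(A)=0$. All our complexes are then $\Z$-graded by the Morse index, and we read $\delta_k$ with $k\in\Z$. By \eqref{positive}, $\delta_k(\tau_+)=0$ for $k\neq1$. Also $\delta_1(\tau_+)=0$: this is (F2) if $C_+=\emptyset$, and otherwise it follows from Lemma \ref{algebra} in degree zero, since $H_0(M,C_+)=0$. The same argument for $\tau_-^{-1}$, with \eqref{dual}, shows that all $\delta_k(\tau_-)$ vanish. By \eqref{mixed}, $\delta_k(\tau)=0$ unless $k\in\{1,n+1\}$. The same statement for $\tau^{-1}$, with \eqref{dual}, gives $\delta_k(\tau)=0$ unless $k\in\{2n,n\}$. These two sets are disjoint because $n\geq2$. Hence $\delta=0$. \qed

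\section{Proof of Theorem \ref{counter}}\label{sec:counter}
In both parts, the failure of \eqref{claim} is deduced from (F1) alone. Theorem \ref{main} is used only at the end, to find the exact value of $\delta$.

\begin{proof}[Proof of (a)]
We use a displacement trick familiar from Hofer geometry. Write $n=2k+1$ with $k\geq1$, and let $\mathbb T=\C^{k+1}/(\Z+i\Z)^{k+1}$ with its standard form. Take a Morse function on $\mathbb T$ with $2^{2k+2}$ critical points, and let $\psi_1$ be its Hamiltonian flow for a short time. The fixed points of $\psi_1$ are these critical points, and they are nondegenerate. Choose a small open ball $B\subset\mathbb T$ with $\psi_1(B)\cap B=\emptyset$. Inside $B$, choose $m$ disjoint closed balls $B_l$ with centres $c_l$ and a common radius $r$, where $\pi r^2\in\Q$.

Give $\CP^k$ the Fubini--Study form whose pullback to the sphere $\{|z|=r\}\subset\C^{k+1}$ is the standard form. Then $M=\CP^k\times\mathbb T$ is rational. It is $w^+$-monotone, because $\omega$ is a positive multiple of $c_1$ on $\pi_2(M)=\Z$. Following \cite{ALP94}, put
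\[
V_l=\{([\bar z],\,c_l+z):|z|=r\}\subset\CP^k\times B_l.
\]
These are disjoint embedded $n$-spheres. They are Lagrangian, since complex conjugation reverses the standard form. Choose the twists with support in $W=\CP^k\times B$.

Let $\psi_0$ be the Hamiltonian diffeomorphism of $\CP^k$ given by a unitary matrix with distinct eigenvalues. It has $k+1$ fixed points, all nondegenerate. Then $\psi=\psi_0\times\psi_1$ is Hamiltonian, it displaces $W$, and it has exactly
\[
b:=(k+1)\,2^{2k+2}=\dim H_*(M)
\]
fixed points, all nondegenerate and outside $W$. If $\psi(x)\in W$, then $\tau\psi(x)\in W$ while $x\notin W$, so $x$ is not fixed by $\tau\psi$. If $\psi(x)\notin W$, then $\tau\psi=\psi$ near $x$. So $\tau\psi$ has the same $b$ nondegenerate fixed points as $\psi$, and (F1) gives
\[
\dim HF(\tau)\leq b.
\]

On the other hand, $V_l$ is null-homologous in $\CP^k\times B_l$, which has no odd homology and misses the other spheres. If $C$ is a union of $j\geq1$ disjoint null-homologous $n$-spheres in a connected space $X$, the sequence of the pair gives $\dim H_*(X,C)=\dim H_*(X)+2(j-1)$. By Poincar\'e--Lefschetz duality, $\dim H_*(M\setminus C_-)=\dim H_*(M,C_-)=b+2e_-$. Applying the formula once more,
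\[
\dim H_*(M\setminus C_-,C_+)=b+2e_-+2e_+.
\]
This contradicts \eqref{claim} whenever $e_++e_->0$. It also gives $\delta\geq e_++e_-$, so equality holds by Theorem \ref{main}. For $k=1$, $m_+=2$ and $m_-=0$, the two dimensions are $32$ and $34$.
\end{proof}

\begin{proof}[Proof of (b)]
Consider the surfaces
\[
X_c=\bigl\{\lambda_0\,xy+\lambda_1\bigl(z^2-c(x^2+y^2)\bigr)=0\bigr\}\subset\CP^2\times\CP^1,\qquad c\in\C,
\]
with the restriction of the product Fubini--Study form in the class of $\mathcal O(1,1)$. For $c\neq0$, the surface $X_c$ is the blow-up of $\CP^2$ at the four base points of a pencil of conics. By adjunction $\mathcal O(1,1)$ is its anticanonical bundle. So $X_c$ is monotone and rational, and $\dim H_*(X_c)=7$.

The surface $X_0$ has exactly two singular points, given by $\lambda_0=z=xy=0$. Near one of them the family reads $\lambda_0y+z^2=c(1+y^2)$, and the other is symmetric. Both are therefore Lefschetz critical points. By the symplectic Picard--Lefschetz theorem (see \cite{Sei03,Sei08}), the monodromy around $c=0$ is symplectically isotopic to $\tau=\tau_{V_1}\tau_{V_2}$, where $V_1,V_2\subset X_c$ are the two disjoint vanishing cycles.

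The unitary maps $(z,\lambda_0)\mapsto(e^{i\theta/2}z,e^{i\theta}\lambda_0)$ carry $X_c$ symplectically to $X_{e^{i\theta}c}$. So the monodromy is also symplectically isotopic to the involution $g:z\mapsto-z$. These isotopies are Hamiltonian, because $X_c$ is simply connected.

The fixed set of $g$ consists of the sphere $\{z=0\}$ and the point $\{x=y=\lambda_1=0\}$. Choose a $g$-invariant function whose restriction to this set is Morse with three critical points, and let $\psi$ be its Hamiltonian flow for a short time. A fixed point of $g\psi$ is fixed by $(g\psi)^2=\psi^2$, so it is a critical point of the function, and hence is fixed by $g$. Thus $g\psi$ has exactly three fixed points. They are nondegenerate, since $dg=-1$ in the normal directions. By (F1), $\dim HF(\tau)\leq3$.

The map $H_*(V_1\cup V_2)\to H_*(X_c)$ has rank at most $3$, so
\[
\dim H_*(X_c,V_1\cup V_2)\geq7+4-2\cdot3=5.
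\]
Hence \eqref{claim} fails and $\delta\geq1$. Theorem \ref{main} gives $\delta=1$.
\end{proof}

\end{document}
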